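\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\def\eq#1{{Eq.~(\ref{#1})}}
\def\eh{E_{\rm N}}
\def\tr{{\rm tr}\,}
\newcommand{\LL}{Lanczos-Lovelock}

\title{Noether energy, intrinsic entropy and admissible boundary terms in gravitational action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Noether charge of the Gibbons-Hawking-York term on a local Rindler horizon is known to be $E=TS$. I determine what becomes of this result for an \textit{arbitrary} boundary term polynomial in the extrinsic curvature, near an arbitrary spacelike surface, without using a Killing vector or field equations. The charge is finite if and only if the term is a combination of minors of the extrinsic curvature. The resulting entropy is always extremized by a second order equation. For purely metric terms, it is intrinsic to the surface exactly when it is a \LL\ entropy, up to a constant. For every quadratic theory of gravity I also construct a boundary term which yields the entropy obeying the linearized second law, and show that derivatives of the extrinsic curvature are unavoidable in it exactly when the theory has a massive spin-two mode.
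\end{abstract}

The easiest place to watch a boundary term turn into an energy is flat spacetime in Rindler coordinates, $ds^2=-\kappa^2x^2dt^2+dx^2+dy_\perp^2$. On the stretched horizon $x=\epsilon$ the extrinsic curvature has trace $K=1/\epsilon$, while $\xi=\partial_t$ has length $\kappa\epsilon$. The flux of $K\xi^a/8\pi$ through a cut of area $A$ is therefore
\begin{equation}
 \eh=\frac{\kappa A}{8\pi}=TS,\qquad T=\frac{\kappa}{2\pi}.
\label{one}
\end{equation}
Padmanabhan \cite{paddy}, building on \cite{majhi}, identified this flux as the Noether charge of the Gibbons-Hawking-York term. He called it the \textit{Noether energy}, to distinguish it from the equipartition energy $2TS$, and observed that the bulk action gives the same charge. He also argued that sound results about horizons should survive in all \LL\ models.

The calculation in \eq{one} relies on two simplifications: the boundary term is linear in $K_{ab}$, and the horizon is in equilibrium. The first can be relaxed for stationary horizons \cite{iyerwald,zhang}. For the boundary terms of \LL\ gravity both can be relaxed, since their behaviour near a general surface is known from the study of corners \cite{neiman}. I shall address the general question. Which boundary terms possess a Noether energy at all, and which entropies can it carry?

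Let me first make the question precise. Spacetime has dimension $D\ge4$ and signature $(-+\dots+)$, and $G=1$. A timelike boundary has unit normal $n$, induced metric $h$, volume form $v$ and extrinsic curvature $K_{ab}=h_a^c\nabla_cn_b$. I call a boundary Lagrangian $B(x,n,K)$ \textit{algebraic} if it is a polynomial in $n^a$ and $K_{ab}$ whose coefficients are spacetime tensors built smoothly, locally and covariantly from the metric and matter fields. The coefficients may contain any number of derivatives and need not be polynomial in the fields. By the Gauss equation, polynomials in the Riemann tensor of $h$ are allowed. The Noether potential of $\int Bv$ is $J^{ab}=B(\xi^an^b-\xi^bn^a)$ \cite{majhi,zhang}. For $\xi$ tangent to the boundary, the charge of a cut is the flux
\begin{equation}
 Q=\int_{\rm cut}\iota_\xi(Bv).
\label{charge}
\end{equation}

Now take \textit{any} spacelike surface $\Sigma$ of codimension two, with coordinates $y^A$, metric $\gamma$ and null normals $\ell_\pm$ obeying $\ell_+\cdot\ell_-=1/2$. Let $(k_\pm)_{AB}=\nabla_A\ell_{\pm B}$ and put
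\begin{equation}
 n=e^{\eta}\ell_++e^{-\eta}\ell_-,\qquad u=\partial_\eta n,\qquad k=e^\eta k_++e^{-\eta}k_- .
\end{equation}
Let $\Pi^a{}_b=-u^au_b$ be the projector along $u$. The local Rindler observers of $\Sigma$ sweep out the stretched horizon $\exp_y(\epsilon n)$, and their time translation is $\xi=\kappa\partial_\eta$. If $\Sigma$ is the bifurcation surface of a Killing horizon, $\xi$ is the Killing vector. I call $B$ \textit{admissible} if, in every spacetime, the charge of each cut $\eta=$ constant over each compact patch of each $\Sigma$ has a finite limit $\eh(\eta)$ as $\epsilon\to0$. The first result is the following.

\medskip
(a) \textit{An algebraic $B$ is admissible if and only if it is a combination of minors,}
\begin{equation}
 B=\sum_{p\ge0}W^{a_1\dots a_p}_{b_1\dots b_p}(x,n)\,K^{b_1}_{a_1}\cdots K^{b_p}_{a_p},
\label{minors}
\end{equation}
\textit{with $W$ tangent to the boundary and antisymmetric in each row of indices. In that case}
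\begin{equation}
 \eh=\kappa\int s\,dA,\qquad s=\frac{\partial}{\partial \tau}B(y,n,\tau\Pi+k),
\label{density}
\end{equation}
\textit{and the densities $s$ determine $B$ up to a term independent of $K_{ab}$.}
\medskip

In particular, \eq{one} has a converse: if it holds on all patches, then $B=K/8\pi$ up to such a term.

The density $s$ is a Laurent polynomial in $e^\eta$. Its constant term $[s]_0$ does not depend on the normalization of $\ell_\pm$, and the rest of $s$ is a total $\eta$-derivative. Thus $\eh$ is periodic in imaginary Rindler time with period $1/T$, and its average over a period is
\begin{equation}
 \overline{\eh}=TS,\qquad S\equiv2\pi\int_\Sigma[s]_0\,dA .
\label{entropy}
\end{equation}
I call $S$ the \textit{Noether entropy} of $B$. With $L_j$ the \LL\ Lagrangian of order $j$ (so that $L_0=1$, $L_1=R$), the remaining results are these.

\medskip
(b) \textit{For every admissible algebraic $B$, the Euler-Lagrange expression of $S$ is of at most second order in the embedding of $\Sigma$.}

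\smallskip
(c) \textit{Let $B$ be admissible, algebraic and built from the metric alone. Suppose that $S$ is intrinsic, meaning that for closed $\Sigma$ it depends only on $\gamma$. Then}
\begin{equation}
 S=\sum_{0\le2j<D-2}c_j\int_\Sigma L_j(\gamma)\,dA+C,
\label{JM}
\end{equation}
\textit{where the $c_j$ are constants and $C$ depends only on the manifold $\Sigma$. All values of the $c_j$ occur.}

\smallskip
(d) \textit{An admissible algebraic $B$ has $\eh$ independent of $\eta$ on all patches if and only if $B=B_0(x,n)+\Psi^{ab}(x,n)K_{ab}$ with $\Psi^{ab}u_au_b$ boost invariant. Under the hypotheses of} (c) \textit{this forces the area law $S=c_0A+C$.}

\smallskip
(e) \textit{Every theory}
\begin{equation}
 16\pi L=R+\lambda_1R^2+\lambda_2R_{ab}R^{ab}+\lambda_3R_{abcd}R^{abcd}
\label{quadratic}
\end{equation}
\textit{has an admissible boundary term whose Noether entropy is, on every $\Sigma$, the entropy which obeys the linearized second law, \eq{DC} below. Such a term can be algebraic if and only if $\mu\equiv\lambda_2+4\lambda_3=0$.}
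\medskip

The proofs begin with the geometry of the stretched horizon. Its unit normal is the tangent of the geodesic $\exp_y(\epsilon n)$, by the Gauss lemma. Put ${\cal R}_{ab}=R_{acbd}n^cn^d$. In a parallel frame along this geodesic, the tangent space of the stretched horizon is spanned by the Jacobi fields
\begin{equation}
 Y_\eta=\epsilon u-\tfrac16\epsilon^3{\cal R}u+O(\epsilon^4),\qquad
 Y_A=\left(1+\epsilon k-\tfrac12\epsilon^2{\cal R}\right)e_A+O(\epsilon^3).
\label{jacobi}
\end{equation}
Here $Y_\eta=\partial_\eta$, while $Y_A$ is the lift of the tangent vector $e_A$ that is horizontal for the normal connection of $\Sigma$. Since $K$ maps each $Y$ to $dY/d\epsilon$, we get
\begin{equation}
 K^a{}_b=\left(\epsilon^{-1}\Pi+k+\epsilon F\right)^a{}_b+O(\epsilon^2),\qquad
 v=\epsilon{\cal J}\,d\eta\wedge dA,
\label{expansion}
\end{equation}
where ${\cal J}=1+\epsilon\,\tr k+O(\epsilon^2)$ and the block of $F$ tangent to $\Sigma$ is $-k^2-{\cal R}$. The charge is $Q=\kappa\int\epsilon{\cal J}B\,dA$.

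I shall use an elementary fact twice. Let $M$ be a bounded family of self-adjoint maps and $\sigma\to\infty$. Then $\Pi+M/\sigma$ has a simple eigenvalue $1+O(1/\sigma)$, with a timelike unit eigenvector $u'=u+O(1/\sigma)$. Restricting to the orthogonal complement of $u'$ gives
\begin{equation}
 \sigma\Pi+M=\tau\Pi'+k',\qquad \tau=\sigma+O(1),
\label{split}
\end{equation}
where $\Pi'$ projects along $u'$, $k'u'=0$, and $k'$ differs by $O(1/\sigma)$ from the block of $M$ orthogonal to $u$.

To prove (a), expand $B(x,n,\tau\Pi+k)=\sum_{i\le j}a_i(x,n,u,k)\tau^i$ for $k$ orthogonal to $n$ and $u$, where $a_j$ is the highest coefficient that does not vanish identically. By \eq{expansion} and \eq{split}, on the stretched horizon $\epsilon^jB\to a_j(y,n,u,k)$, locally uniformly. Any data $(x,n,u,k)$ are realized at a point of some $\Sigma$. If $j\ge2$, we can therefore choose a patch on which $a_j$ has a fixed sign, and there $Q$ diverges like $\epsilon^{1-j}$. If $j\le1$, then $\epsilon B\to a_1$, which is \eq{density}. So admissibility is equivalent to $j\le1$.

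This condition concerns only those $K$ which have $u$ as an eigenvector, but it extends to all $K$. Indeed, if $j\le1$, then \eq{split} shows that $B(K+\sigma\Pi)=O(\sigma)$ for any fixed $K$. Being a polynomial in $\sigma$, it is affine in $\sigma$. The second derivative of $B$ in the direction $w_aw_b$ thus vanishes for all timelike $w$ tangent to the boundary. It is a polynomial in $w$, so it vanishes for all tangent $w$.

At fixed $(x,n)$, the polynomials on symmetric matrices which are affine along every $w_aw_b$ form a module for the general linear group. The ring of all polynomials on symmetric matrices is completely reducible, and its highest weight vectors are the multiples of the monomials $\Delta_1^{r_1}\Delta_2^{r_2}\cdots$ in the leading principal minors (\cite{goodman}, Section 5.7). Such a monomial has degree $\sum r_i$ in the entry $K_{11}$. Our module is therefore generated by $1$ and the single minors $\Delta_p$, which proves \eq{minors}. The tensor $W$ is obtained from the coefficients of $B$ by projecting with $h$ and permuting indices, so it is polynomial in $n$. Conversely, each minor is affine along $w_aw_b$, so \eq{minors} has $j\le1$.

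Finally, by antisymmetry, the derivative of \eq{minors} along $\Pi$ involves only the block of $K$ orthogonal to $u$. If $s$ vanishes for all data, this derivative vanishes at every $K$ and for every timelike $u$. These directions span the symmetric tensors, so $B$ does not depend on $K$. This completes (a).

The reason for (b) is that minors are what one gets by pulling back a differential form. On the bundle of unit spacelike vectors $(x,n)$ we have the one-forms $dx^a$ and $Dn^a=dn^a+\Gamma^a_{bc}n^bdx^c$. Define the $(D-1)$-form
\begin{equation}
 \beta=\sum_p\frac1{p!}W^{a_1\dots a_p}_{b_1\dots b_p}\,Dn^{b_1}\wedge\dots\wedge Dn^{b_p}\wedge\iota_{a_p}\cdots\iota_{a_1}v ,
\end{equation}
where $v$ is the spacetime volume form contracted with $n$. A boundary lifts to this bundle through its normal. On the lift $Dn^b=K^b_a\,dx^a$, so $\beta$ pulls back to $Bv$. The lifts of the stretched horizons converge smoothly, as $\epsilon\to0$, to the map $(y,\eta)\mapsto(y,n)$. Hence $\beta$ pulls back under this map to $s\,d\eta\wedge dA$.

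A direct variation of $\beta$ would produce derivatives of the displacement of $\Sigma$. These can be removed by a standard device of contact geometry \cite{contact}. The form $\alpha=n_adx^a$ vanishes on all these lifts, and $d\alpha$ is symplectic on the $2(D-1)$-dimensional kernel of $\alpha$. On that kernel, multiplication by $d\alpha$ is an isomorphism from $(D-2)$-forms to $D$-forms. So there is a form $\zeta$ with $d\beta+d\alpha\wedge\zeta=0$ modulo $\alpha$, and then
\begin{equation}
 d\hat\beta=\alpha\wedge\omega,\qquad \hat\beta\equiv\beta+\alpha\wedge\zeta,
\label{rumin}
\end{equation}
for some $(D-1)$-form $\omega$.

The forms $\zeta$ and $\omega$ can be taken polynomial in $n$. To see this, note that projection onto the kernel of $\alpha$, and division by $\alpha$, are performed by contraction with the geodesic spray. The inverse of the above isomorphism is a polynomial, with numerical coefficients, in multiplication by $d\alpha$ and contraction with its inverse bivector. All these operations, and $d$, preserve polynomial dependence on $n$.

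Now deform $\Sigma$ through a family $\Sigma_\lambda$ with compactly supported velocity $V$, and pull everything back to the variables $(\lambda,y,\eta)$. Then $\alpha$ becomes $(n\cdot V)d\lambda$ and $\hat\beta$ becomes $s\,d\eta\wedge dA+d\lambda\wedge\vartheta$ for some form $\vartheta$. At fixed $\lambda$, write the pull-back of $\omega$ as $f\,d\eta\wedge dA$. Then \eq{rumin} reads
\begin{equation}
 \partial_\lambda(s\,d\eta\wedge dA)=(n\cdot V)f\,d\eta\wedge dA+d_{y,\eta}\vartheta .
\end{equation}
Every coefficient here is a Laurent polynomial in $e^\eta$. Taking the constant term removes the $\eta$-derivative in the last term, and integration over $\Sigma$ removes the $y$-derivatives. So
\begin{equation}
 \delta S=\int_\Sigma{\cal E}_aV^a\,dA,\qquad {\cal E}_a=2\pi[f\,n_a]_0 .
\label{EL}
\end{equation}
To compute $f$ we substitute $dx=e_Ady^A$ and $Dn=u(d\eta+\varpi)+k\,e_Ady^A$ in $\omega$, where $\varpi$ is the normal connection. It drops out of a form of top degree. Hence ${\cal E}_a$ depends only on the point, the tangent plane and $k_\pm$, which proves (b).

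Let me next recall why the entropies in \eq{JM} occur. The computation is due to Neiman \cite{neiman}, and is short enough to repeat. Write $\rho$ for $\frac12R^{ab}{}_{cd}$ and $*$ for the tensor product, and let $\langle\cdots\rangle$ denote contraction of all indices with the determinant tensor $\delta^{a_1a_2\dots}_{b_1b_2\dots}$ of the manifold in question. Then $L_m=\langle\rho^{*m}\rangle$. After using the Gauss equation, the boundary term \cite{myers} which accompanies $L_m$ is
\begin{equation}
 B_m=2m\int_0^1dz\,\Big\langle K*\big(\rho+(1-z^2)K*K\big)^{*(m-1)}\Big\rangle .
\end{equation}
It has the form \eq{minors}. Since $(2j+1)\int_0^1(1-z^2)^jdz=4^j/\binom{2j}{j}$, \eq{density} gives for $B=B_m/16\pi$
\begin{equation}
 s=\frac{m}{8\pi}\sum_j\binom{m-1}{j}\frac{4^j}{\binom{2j}{j}}\big\langle k^{*2j}*\rho^{*(m-1-j)}\big\rangle_\Sigma .
\end{equation}
Inside the bracket the factors commute, and $[k^{*2j}]_0=\binom{2j}{j}(k_+*k_-)^{*j}$. The sum therefore collapses, and the Gauss equation for $\Sigma$ gives
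\begin{equation}
 S=\frac m4\int_\Sigma\big\langle(\rho+4k_+*k_-)^{*(m-1)}\big\rangle_\Sigma\,dA=\frac m4\int_\Sigma L_{m-1}(\gamma)\,dA .
\label{myersS}
\end{equation}
This is the Jacobson-Myers entropy \cite{jm}. The \textit{bulk} Noether charge of the same $\xi$ on $\Sigma$ is $T$ times the Wald entropy, in which $k_+*k_-$ is absent. Away from equilibrium the two Noether potentials are thus no longer interchangeable, and it is the boundary one that gives the entropy obeying the linearized second law \cite{sarkarwall}.

The new content of (c) is that nothing else is intrinsic, however $B$ is coupled to the curvature and its derivatives. Evaluating $S$ in the product of $\Sigma$ with two-dimensional Minkowski space shows that $S[\gamma]$ is the integral of a local covariant density. Write $\delta S=\int E^{AB}\delta\gamma_{AB}\,dA$. The tensor $E^{AB}$ is symmetric and divergence-free, but a priori it can be of any finite differential order.

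We now exploit the presence of \textit{two} normal directions. For arbitrary symmetric tensor fields $a$ and $b$ on $\Sigma$, consider, for small $t$ and $z$, the spacetime
\begin{equation}
 ds^2=-dt^2+dz^2+(\gamma+2t\,a+2z\,b)_{AB}\,dy^Ady^B
\end{equation}
and the surfaces $t=0$, $z=\lambda\chi(y)$. Their metrics are $\gamma_\lambda=\gamma+2\lambda\chi b+\lambda^2d\chi\otimes d\chi$. The vector $\partial_t$ is normal to all of them, and a displacement $\varphi\,\partial_t$ changes $\gamma_\lambda$ by $2\varphi a$. Since $S$ is intrinsic, \eq{EL} gives
\begin{equation}
 {\cal E}_t=2E^{AB}[\gamma_\lambda]\,a_{AB}.
\label{key}
\end{equation}
Choose $\chi$ to vanish at a point $P$ together with its first two derivatives. By (b), the left hand side at $P$ is independent of $\lambda$. As $a$ is arbitrary, $E^{AB}(P)$ is stationary under $\delta\gamma=2\chi b$.

Near $P$, every $\delta\gamma$ whose 2-jet vanishes at $P$ is a finite sum of such variations; just take the $\chi$ to be its coordinate components. This holds about every metric $\gamma$. Integrating along the segment between two metrics with the same 2-jet at $P$, we find that $E^{AB}(P)$ depends only on that 2-jet.

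Lovelock's theorem \cite{lovelock} states that a symmetric, divergence-free tensor built covariantly from a metric and its first two derivatives is a constant linear combination of the variational derivatives of the $\int L_j$. So the difference between $S$ and the sum in \eq{JM} has zero variation. The Riemannian metrics on $\Sigma$ form a convex set, so this difference is a constant, and (c) follows.

The same argument applies if $B$ contains scalar fields and $S$ depends only on $\gamma$ and their restrictions to $\Sigma$. One extends each scalar as $\phi+ta'+zb'$, which adds $a'\,\delta S/\delta\phi$ to \eq{key}. The conclusion is that $S$, regarded as an action on $\Sigma$, has second order equations for both $\gamma$ and $\phi$.

For (d), suppose that $s$ is independent of $\eta$ for all surfaces. By rescaling $k_\pm$, so is the contribution of each order $p$ in \eq{minors}. Write this contribution as $g_p(\eta;k)$, where the explicit $\eta$ records the dependence on $n$ and $u$. It is homogeneous of degree $p-1$ in $k$. Fix a symmetric tensor $b$, and take first $(k_+,k_-)=(b,0)$ and then $(0,b)$. We find that both $e^{(p-1)\eta}g_p(\eta;b)$ and $e^{-(p-1)\eta}g_p(\eta;b)$ are constant. For $p\ge2$ this forces $g_p=0$, so the corresponding term of $B$ vanishes by the last part of (a). What remains is $s=-\Psi^{ab}u_au_b$, which gives the stated criterion.

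If $B$ is built from the metric, then in Minkowski space this $s$ is a constant by Poincar\'e invariance, and $S$ is proportional to the area. On round spheres of radius $r$, the terms of \eq{JM} are nonzero multiples of $c_jr^{D-2-2j}$. Hence $c_j=0$ for $j\ge1$, which proves (d).

Two familiar families illustrate these results. For $L(g,R_{abcd})$ with $P^{abcd}=\partial L/\partial R_{abcd}$, the auxiliary field boundary term \cite{deruelle} is $B=4P^{acbd}n_cn_dK_{ab}$. It is of type (d), with $s=-4P^{acbd}u_an_cu_bn_d$, so it gives the Wald entropy on every surface. For $16\pi L={\cal F}(L_1,L_2,\dots)$, the term $16\pi B=\sum_m(\partial{\cal F}/\partial L_m)B_m$ gives \eq{myersS} weighted by $\partial{\cal F}/\partial L_m$, which is the entropy found in \cite{sarkarwall}.

It remains to prove (e). The entropy of \eq{quadratic} which obeys the linearized second law \cite{wall} is the functional of \cite{dong}. Using the Gauss equation, it can be written as
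\begin{equation}
 S_2=\frac14\int_\Sigma\Big[1+2(\lambda_1-\lambda_3)R+2\lambda_3R_\Sigma+\mu\big(R_\perp-\tfrac12H^2\big)\Big]dA .
\label{DC}
\end{equation}
Here $R_\Sigma=L_1(\gamma)$, $R_\perp=R_{ab}(n^an^b-u^au^b)$, and $H^2=4\,\tr k_+\,\tr k_-$ is the square of the mean curvature vector.

For a small graph $z=\chi(y)$ over a plane at $t=0$ in Minkowski space, the part of $S_2$ quadratic in $\chi$ is
\begin{equation}
 \frac18\int\big[(\nabla\chi)^2-\mu(\nabla^2\chi)^2\big]\,d^{D-2}y .
\end{equation}
If $\mu\ne0$, its Euler-Lagrange expression is of fourth order. By (b), no admissible algebraic term can then produce $S_2$. The obstruction comes from terms linear in $k_+$, which are precisely the ones tested by the linearized second law. It is present exactly when the theory has a massive spin-two mode about flat space \cite{stelle}.

To get around the obstruction we must leave the algebraic class. Let ${\cal D}^2$ be the wave operator of $h$ and consider
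\begin{equation}
 B_*=K\,K_{ab}K^{ab}-K^a_bK^b_cK^c_a+{\cal D}^2K .
\end{equation}
Put $q=\tr k$, and denote $\partial_\eta$ by a dot, so that $\ddot q=q$. By \eq{expansion}, the extrinsic curvature has one eigenvalue $\tau=\epsilon^{-1}+O(\epsilon)$. The sum of its other eigenvalues, and the sum of their squares, are
\begin{equation}
 \sigma_1=q-\epsilon\,(\tr k^2+{\cal R}^A{}_A)+O(\epsilon^2),\qquad \sigma_2=\tr k^2+O(\epsilon).
\end{equation}
The first two terms of $B_*$ equal $\tau^2\sigma_1+\tau\sigma_2+O(1)$, so
\begin{equation}
 \epsilon{\cal J}\big(K\,K_{ab}K^{ab}-K^a_bK^b_cK^c_a\big)=\frac q\epsilon+q^2-{\cal R}^A{}_A+O(\epsilon).
\label{cubic}
\end{equation}
This diverges, as (a) says it must.

In the frame of \eq{jacobi}, the inverse metric has $h^{\eta\eta}=-\epsilon^{-2}+O(1)$, and its other components are bounded. Also, $K-\epsilon^{-1}=q+\epsilon\,\tr F+O(\epsilon^2)$ is smooth in $(\epsilon,y,\eta)$. Therefore
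\begin{equation}
 \epsilon{\cal J}\,{\cal D}^2K=-\frac1\epsilon\,\partial_\eta({\cal J}\dot K)+O(\epsilon)
 =-\frac q\epsilon-\partial_\eta\big(q\dot q+\tr\dot F\big)+O(\epsilon).
\label{box}
\end{equation}
The poles in \eq{cubic} and \eq{box} cancel. So $B_*$ is admissible, its density is again a Laurent polynomial in $e^\eta$, and
\begin{equation}
 [s]_0=\tfrac12H^2-[{\cal R}^A{}_A]_0 .
\end{equation}

Now take
\begin{equation}
 8\pi B=\big[1+2(\lambda_1-\lambda_3)R\big]K+\tfrac12\lambda_3B_2
 +\mu\big[K^{ab}(R_{ab}+{\cal R}_{ab})-B_*\big].
\label{final}
\end{equation}
By \eq{density}, the term $K^{ab}(R_{ab}+{\cal R}_{ab})$ has density $\Pi^{ab}(R_{ab}+{\cal R}_{ab})$. Since $\Pi^{ab}{\cal R}_{ab}+{\cal R}^A{}_A=R_{ab}n^an^b$, the last bracket in \eq{final} has $[s]_0=R_\perp-\frac12H^2$. The remaining terms are evaluated by \eq{density} and \eq{myersS}, and the total is $S=S_2$ in any spacetime. For $\mu=0$ the term in \eq{final} is algebraic. This proves (e), and also shows that the restriction to algebraic terms in (a) and (b) cannot be dropped.

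Let me end by separating these results from earlier ones. That a \LL\ boundary term on a small tube or a corner produces \eq{myersS} is known \cite{btz,neiman,corners}, and I claim no novelty for it. Kastikainen and Svesko \cite{svesko} have suggested that the existence of entropy functionals is tied to that of well-posed corner terms. Those works begin with the boundary term of a given theory, whereas (a)--(d) cover all algebraic terms and assume no variational principle.

The relation between rank-one affine functions and minors is familiar from null Lagrangians \cite{ball}. Forms like $\beta$ are the curvature measures of integral geometry, where the Lipschitz-Killing curvatures have been characterized by invariance under all isometric embeddings \cite{fu}. That theorem is the closest relative of (c). Here the form $\beta$ is derived from finiteness of the charge, the dimension is fixed, and only the total entropy of closed surfaces of codimension two is required to be intrinsic.

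I have not classified boundary terms containing derivatives of $K_{ab}$, nor derived \eq{final} from a variational principle. Within the algebraic class, however, the expectation in \cite{paddy} holds in both directions. The \LL\ entropies are carried by the Noether energy of a boundary term, and \textit{they are the only intrinsic metric entropies that are}.

\end{document}
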